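\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\title{Optimal Insertions in Two-Choice Linear Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can a linear-probing hash table with two hash functions perform insertions, if its queries are to take $O(1)$ expected time? Azarmehr, Bender, Kuszmaul, and Silver gave an ordered table with expected insertion time $O(\epsilon^{-1/2})$ at load factor $1-\epsilon$. We show that the optimal bound for ordered tables is $\Theta(\log\log\epsilon^{-1})$. We then show that the ordering is the only obstacle: if a small fraction of the elements may be out of order, then insertions, positive queries, and negative queries can all take $O(1)$ expected time. Both constructions fill the table to $100\%$ and use $O(1)$ bits of metadata per slot.
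\end{abstract}

\section{Introduction}

A \defn{linear-probing hash table} keeps its elements in an array of $n$ slots, and looks for an element by scanning rightward from a random position. Its performance degrades as the array fills. At load factor $1-\epsilon$, an insertion costs $\Theta(\epsilon^{-2})$ in expectation \cite{Knu63}. Even if the table is \emph{ordered}, meaning that its elements are sorted by hash \cite{AK74}, a query costs $\Theta(\epsilon^{-1})$.

Azarmehr, Bender, Kuszmaul, and Silver \cite{ABKS26} recently showed how much a second hash function can help. In \defn{two-choice linear probing}, each element $x$ is stored using either $h_1(x)$ or $h_2(x)$, and a query scans from both. Their strongest result lets insertions \emph{evict} elements from one hash to the other. It gives an ordered table with $O(1)$ expected query time at every load factor, and with $O(\epsilon^{-1/2})$ expected insertion time.

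The query bound cannot be improved. In this paper, we determine the best insertion bound that can accompany it.

\paragraph{An ordered table with $O(\log\log\epsilon^{-1})$ insertions.} Our first result is a doubly exponential improvement.

\begin{theorem}\label{thm:ordered}
There is an ordered two-choice linear-probing hash table, with evictions and $O(n)$ bits of metadata, in which every insertion at load factor $1-\epsilon<1$ takes expected time $O(\log\log\epsilon^{-1})$. Every query, positive or negative, takes expected time $O(1)$ at every load factor up to and including $1$.
\end{theorem}

These bounds hold for each individual operation, without amortization. For example, the insertion that fills the last slot takes expected time $O(\log\log n)$, in place of $O(\sqrt n)$.

\paragraph{A matching lower bound.} One would like $O(1)$ time for everything. For ordered tables this is impossible, even with unlimited metadata and much slower queries. An element's \defn{displacement} is the distance from the hash that it uses to the slot that it occupies.

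\begin{theorem}\label{thm:lower}
Consider any ordered two-choice linear-probing hash table at load factor $1-\epsilon<1$. Suppose that the expected total displacement of its elements is at most $Qn$, where $Q\le 2^{\frac12\sqrt{\log\epsilon^{-1}}}$. Then the next insertion writes $\Omega(\log\log\epsilon^{-1})$ elements in expectation.
\end{theorem}

The hypothesis holds whenever negative queries take expected time at most $Q$, so Theorem \ref{thm:ordered} is optimal.

\paragraph{An almost-ordered table with $O(1)$ insertions.} Finally, we allow a few elements to sit out of order. Queries still probe only $h_1(x),h_1(x)+1,\ldots$ and $h_2(x),h_2(x)+1,\ldots$, and the dependence on $\epsilon$ disappears.

\begin{theorem}\label{thm:constant}
There is a two-choice linear-probing hash table, with evictions and $O(n)$ bits of metadata, in which every insertion and every query, positive or negative, takes expected time $O(1)$, until and including when the table is completely full.
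\end{theorem}

Like \cite{ABKS26}, we consider a table of fixed size without deletions. We make no attempt to optimize constants, which are very large.

\section{Related Work}

\paragraph{Linear probing.} With one hash function, graveyard hashing \cite{BKK21} achieves $O(\epsilon^{-1})$ time per operation by planting tombstones in an ordered table. Our labeled free slots are tombstones of this kind. Non-greedy insertions without reordering are studied in \cite{KKW26}, and two-choice linear probing at constant load is studied in \cite{DDM23}. The closest work to ours is \cite{ABKS26}. From it we take the use of unexamined second hashes as random \emph{darts}, the use of target regions that grow as the table fills, and the trick of running a linear-time computation at a random moment.

\paragraph{Other probe sequences.} If the probe sequence may be designed freely, then rainbow hashing \cite{BKZ24} achieves $O(1)$ queries with $O(\log\log\epsilon^{-1})$ insertions and deletions, and this is optimal. It uses a hierarchy of doubly exponentially growing scales, as we do. Its lower bound needs deletions, and so does not imply Theorem \ref{thm:lower}. Indeed, Farach-Colton, Krapivin, and Kuszmaul \cite{FKK26} give an insertion-only table with $O(1)$ expected time for all operations and no metadata beyond a counter. Their table hashes each element into logarithmically many trees, whereas Theorem \ref{thm:constant} is confined to two linear scans. Several of our ingredients have counterparts in theirs: finishing one region while falling back on an emptier one, cleaning up ever larger subtrees, passing a high query cost to a random victim, and leaving marks that tell negative queries when to stop. For worst-case query time, see braided cuckoo hashing \cite{KK26}, which takes $O(\log\epsilon^{-1})$ time per operation.

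\section{Preliminaries}

We insert a fixed sequence of $n$ distinct elements. The functions $h_1,h_2$ are fully random and take $O(1)$ time to evaluate, and the algorithm does not see an element before it is inserted. We use a word RAM with $\Theta(\log n)$-bit words, where a slot can hold a word. As in \cite{ABKS26}, we allow $O(1)$ bits of metadata per slot. We keep these bits in a separate array that can be read a word at a time, and we do not claim that they can be encoded implicitly. Logarithms are base $2$, and $\log\log\epsilon^{-1}$ is read as at least $1$. We assume that $n$ is large, and we handle wraparound by viewing the array as repeating periodically.

Write $h(y)$ for the hash that an element $y$ currently uses. The table is \defn{ordered} if each $y$ sits at or to the right of $h(y)$, and the elements appear in order of $h$. In our tables, each free slot stores a position called its \defn{label}. A query alternates between its two scans and ends if it finds its element. The scan from $i$ stops at an element $y$ with $h(y)>i$, or at a free slot with label at least $i$. In standard ordered linear probing, each free slot is labeled by its own position.

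Besides Chernoff bounds, we use two inequalities.
\begin{itemize}
\item \textbf{Negative association} \cite{JP83,DR98}. Throw balls independently into bins, not necessarily with the same distribution. Let $f_1,\ldots,f_m$ be nonnegative functions of disjoint sets of the indicators ``ball $b$ lands in bin $u$'', all nondecreasing or all nonincreasing. Then $\E\prod f_i\le\prod\E f_i$. In particular, Chernoff bounds apply to sums of such functions with values in $\{0,1\}$.
\item \textbf{Rosenthal's inequality} \cite{Ros70}. For independent mean-zero $V_t$ and fixed $p\ge2$, we have $\E|\sum V_t|^p=O\big(\sum\E|V_t|^p+(\sum\E V_t^2)^{p/2}\big)$.
\end{itemize}

Call a nonnegative random variable \defn{light} if each of its moments is $O(1)$. A sum of $O(1)$ light variables is light. Moreover, if $\Lambda$ is a light integer and $\|Y_\ell\|_p=O(\ell+1)$ for every fixed $p$, then $Y_\Lambda$ is light, because
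\begin{equation}\label{eq:light}
\E Y_\Lambda^p\le\sum_\ell(\E Y_\ell^{2p})^{1/2}\Pr[\Lambda=\ell]^{1/2}=O(1).
\end{equation}

\section{An Ordered Algorithm With $O(\log\log\epsilon^{-1})$ Insertions}\label{sec:ordered}

The construction starts from the following observation. Suppose that only $O(1)$ elements use a hash in some interval of length $L$. Then any element that hashes into the interval can replace one of them, with almost no shifting. The interval adds about $L^2$ to the total query cost, so we can afford it if such intervals are rare.

A \emph{router} will be an interval of this kind, holding up to two elements whose other hashes lie in longer and rarer intervals. A chain of evictions through $O(\log\log\epsilon^{-1})$ routers leads from a random position to a \emph{hub}, where free slots have been saved. The binary choices along the way steer the chain to the hubs currently in use. A hub has $\Theta(\log\epsilon^{-1})$ slots, so that random arrivals fill nearly all hubs with only constant-factor waste. We aim at its \emph{slices} from left to right, so that the arrivals are already sorted. All other free slots are filled by throwing darts at \emph{zones} of growing size.

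\subsection{The Algorithm}

\paragraph{Sites, labels, and moves.} The positions will be partitioned into intervals called \defn{sites}. Some sites are long, and are called \defn{windows}. The others are single positions, and are called \defn{plain}. We identify a site with its last position. An \defn{item} is an element or a free slot. The label of an element $y$ is the site containing $h(y)$, and the label of a free slot is also a site.

We maintain the following invariant. Items are sorted by label, and each sits at or to the right of its label. Within a label, the elements come first, sorted by hash with ties in random order. Thus the table is ordered and queries are correct. The \defn{carry} $c(s)$ is the number of items with label at most $s$ that sit to the right of $s$. The last item with label at most $s$ is therefore at position $s+c(s)$.

For $a\le b$, a \defn{move from $b$ to $a$} deletes an item with label $b$ and inserts an item with label $a$ in its sorted place, shifting the items in between. This preserves the invariant. It adds $1$ to $c(s)$ for $a\le s<b$, and changes no other carry. When $a=b$, we call it an \defn{exchange}.

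\paragraph{Parameters.} Let $\alpha=10^{-4}$ and $K=8/\alpha$. We choose integer constants $L_0$, then an even $\rho$, and then $j_0$, each sufficiently large in terms of the earlier ones. Let
\[
L_{k+1}=\lfloor L_k^{1.1}\rfloor,\qquad q=L_0^{-3/2}/8,\qquad N_j=\lfloor n/(j2^j)\rfloor,
\]
and let $J$ be the largest $j$ with $N_j\ge1$. There is a \defn{generation} of hubs for each $j\in[j_0,J+1]$. It has $H_j=2N_j$ hubs, except that $H_{J+1}=1$. In all cases, $j2^j/4\le n/H_j\le j2^j$. Let $k(j)$ be the least $k$ with $L_k\ge2^{3j/8}$. Then $k(j)=O(\log j)$, and
\begin{equation}\label{eq:kj}
L_{k(j)}^{2.4}\le2^j\le L_{k(j)}^{8/3}.
\end{equation}

Fix a binary tree with a leaf $(j,b)$ at depth $k(j)$ for every generation $j$ and every $1\le b\le(\rho+4)j$. We make $(j,2b-1)$ and $(j,2b)$ siblings. Such a tree exists by Kraft's inequality, applied to the sibling pairs: we need $O(1.21^k)$ leaves at depth $k$, with a constant independent of $j_0$, and none at depth less than $k(j_0)$.

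\paragraph{The setup.} We begin with standard ordered linear probing on $h_1$. After $\tau$ insertions, where $\tau$ is a uniformly random integer in $[\alpha n,2\alpha n]$, we shuffle the $\tau$ elements into a random order and rebuild the table.

The rebuild gives each tree node $v$ a set $W_v$ of positions. A window of length $L$, together with $KL$ plain sites on each side, forms a \defn{block}. The blocks will be disjoint, and we call the collection of them the \defn{layout}.

A \defn{hub} of generation $j$ is a window made of $(\rho+4)j$ consecutive \defn{slices}, each of length $\lceil nL_{k(j)}^{-3/2}/H_j\rceil$. Its depth is $k(j)$. We lay the blocks of all hubs side by side, starting at position $0$. The set $W_{(j,b)}$ is the union of the $b$-th slices of the hubs of generation $j$.

Next we process the internal nodes, deepest first. For a node $v$ of depth $k$, cut the array into candidate blocks whose windows have length $L_k$. Group these into \defn{cells} of $\lfloor L_k^{3/2}/(2K+1)\rfloor$ candidates, discarding any remainder. A candidate is \emph{eligible} if it meets no block chosen earlier. It is \emph{good} if it is eligible and, for each child $u$ of $v$, some element has its first hash in $W_u$ and its second hash in the candidate's window. In each cell we choose the first good candidate, if there is one. Its window is a \defn{router} of $v$, and has depth $k$. For each child $u$, the first such element in the shuffled order is marked as the router's \defn{exit} for $u$. Let $W_v$ be the union of the routers of $v$. The setup fails if, for some $v$, fewer than half of the cells get a router.

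A cell has length between $L_k^{5/2}/2$ and $L_k^{5/2}\le n^{15/16}$. Together with \eqref{eq:kj}, this shows that, unless the setup fails, every node $v$ and every window $e$ of depth $k$ satisfy
\begin{equation}\label{eq:sizes}
\tfrac14nL_k^{-3/2}\le|W_v|\le2nL_k^{-3/2},\qquad L_k^{0.9}\le|e|\le L_k^{1.2}.
\end{equation}
The upper bounds hold in any case. Since $L_0$ is large, we have $2^{k+3}\le L_k^{0.05}$, and the windows of depth at least $k$ cover at most $2^{k+2}nL_k^{-3/2}$ positions. Likewise, all blocks cover at most $n/1000$ positions, and all windows cover at most $\alpha n/8$. Let $\beta(i)$ be the length of the block containing position $i$, or $0$ if there is none. Then
\begin{equation}\label{eq:beta}
\sum_i\beta(i)=\sum_kO(2^k\cdot nL_k^{-3/2}\cdot L_k^{1.2})=O(n).
\end{equation}

To assign the initial labels, start with $n$ free slots, each labeled by its own position. Consider a window of length $L$. Let $B<L$ be its number of exits if it is a router, or $4j$ if it is a hub of generation $j$. Move the $L$ free slots of the window to positions $1,K+1,\ldots,(L-1)K+1$ of its block. Then move to the window the $B$ free slots at distances $K,2K,\ldots,BK$ after it. These $B$ slots are \defn{reserved}, and all other free slots are \defn{open}.

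Each site now has one open slot, apart from exceptional sites that have zero or two. The exceptional sites include the windows, and are at least $K$ sites apart. Hence
\begin{equation}\label{eq:open}
\text{any $\ell$ consecutive sites have $\ell\pm(\alpha\ell/8+1)$ open slots and at most $\alpha\ell/8+1$ windows.}
\end{equation}
Let $c_0$ be the carry at this point. It is $0$ outside blocks, at most $m$ at the $m$-th site of a block, and $B$ at the window. We call $\Delta(s)=c(s)-c_0(s)$ the \defn{drift} at $s$. Drifts never decrease.

\paragraph{Stage 1: Fill to load factor $1-\alpha$.} An element's \defn{home} is the site of its first hash, if that site is plain. Otherwise it is the site of its second hash, if that site is plain. If both hashes lie in windows, the home is the window of smaller depth, with ties going to $h_1$. An element is initially stored using the hash that gives its home. Elements whose home is a window, other than exits, are \defn{guests} of that window.

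To finish the setup, each exit takes a reserved slot of its router by an exchange. Each other element, with home $a$, finds the first open slot with label $b\ge a$ and performs a move from $b$ to $a$. In Stage 1 we insert new elements by this same rule, until there are $(1-\alpha)n$ elements. A Stage 1 element whose first hash is plain is marked \defn{fresh}. Its second hash has not been examined.

\paragraph{Stage 2: Routing and dart throwing.} To insert $x$ with home $a$, go through the fresh elements with label at least $a$, from left to right. For each such $z$, remove its fresh mark and throw $h_2(z)$ as a \defn{dart}. Stop at the first dart that succeeds. That dart finds room for $z$ under its second hash, and $x$ replaces the old copy of $z$ by a move to $a$. Darts that miss do not move any items. There are two types of dart.

\begin{itemize}
\item \textbf{A leaf dart for $(j,b)$.} The dart misses unless $h_2(z)$ lies in a router of the root. From there it follows the tree path to $(j,b)$. At each router, it looks for a marked exit for the next node on the path. If there is none, it misses. Otherwise it unmarks that exit and continues at the exit's first hash.

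If it reaches slice $b$ of a hub, we say that it \defn{arrives}. The hub accepts it if the hub has a reserved slot left and has not yet accepted a dart in slice $b$. In that case the dart succeeds, and we perform a chain of exchanges. The element $z$ replaces the first exit, each exit switches to its first hash and replaces the next, and the last exit takes a reserved slot of the hub.

\item \textbf{A zone dart at level $j$.} Let $n'$ be the number of sites. Choose a power of two $m$ with $w:=n'/m\in[j_0^2,2j_0^2)$. For $j_0\le j\le J+1$, cut the sites into $m_j=m2^{j_0-j}$ \defn{zones}, at the ranks $\lfloor tn'/m_j\rfloor$. A level-$j$ zone has $w2^{j-j_0}\pm1\le2^j$ sites, and for $j>j_0$ it has two children at level $j-1$.

The dart succeeds if $h_2(z)$ is plain and the level-$j$ zone following the zone of $h_2(z)$ contains the label of an open slot. Then $z$ takes the first such slot by a move.
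\end{itemize}

\paragraph{The schedule.} The types of the darts follow a single schedule, which continues from one insertion to the next. For $j=j_0,\ldots,J$, \defn{phase} $j$ consists of $M_j=jN_j\in[n2^{-j}/2,n2^{-j}]$ steps. Each step consists of
\begin{itemize}
\item $\lceil2^{j_0}/100\rceil$ zone darts at level $j$;
\item $\rho$ \defn{old} leaf darts, for generation $j$;
\item one \defn{young} leaf dart, for generation $j+1$.
\end{itemize}
For a generation $j\le J$, the young darts aim at slices $1,2,\ldots$, with $N_j$ consecutive darts per slice. They stay within the first $4j$ slices, because $M_{j-1}\le4jN_j$. The old darts aim at the last $\rho j$ slices in order, again with $N_j$ darts per slice. Any reserved slots left in generation $j$ become open at the start of phase $j+2$.

A dart for generation $J+1$ aims at the first slice that has not yet accepted one. In a final phase $J+1$, all darts are for this generation, and we allow at most $J^3$ of them. The whole schedule has at most $0.03n$ darts. Since $M_J\le2J<4(J+1)$, the table cannot fill before the final phase.

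\paragraph{Bookkeeping.} A static bit vector with rank and select \cite{Jac89,Cla96} converts between positions and sites in $O(1)$ time. A reserved slot records its generation. Each window $e$ uses its own metadata bits to store its depth and $\min(\Delta(e),|e|)$. A hub also stores its number of reserved slots and the last slice that it accepted. A move from $b$ to $a$, including the updates to these counters, takes time $O(1+b+c(b)-a)$.

The items with label $e$ end at position $e+B+\Delta(e)$. We can jump there directly unless the drift counter has reached $|e|$, in which case we walk from $e$. A router holds at most two elements besides its guests. In a hub, a newly accepted element follows all earlier accepted elements in hash order. So a leaf dart spends time $O(1+\xi(e))$ at $e$, including any exchange, where
\[
\xi(e)=(\text{number of guests of }e)+\Delta(e)\cdot\mathbf 1[\Delta(e)\ge|e|].
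\]

Each zone has a \defn{flag}, and a zone dart scans for an open slot only if the relevant flag is set. All level-$j_0$ flags are set. For $j<J$, the level-$(j+1)$ flags are computed at a uniformly random step of phase $j$. A zone is flagged if it then has an open slot, or a reserved slot of generation $j-1$. This takes $O(M_j)$ time, plus a scan of each flagged level-$j$ zone. An unflagged zone has no open slot during its phase, so the flags do not affect the outcome of any dart. In total, the metadata takes $O(n)$ bits.

\paragraph{Failures.} The algorithm also fails if Stage 1 produces fewer than $n/2$ fresh elements, if a free slot outside the last hub survives phase $J$, or if the final phase runs out of darts. Finally, it fails if some item gets $n/2$ slots away from its hash or label, since this could make wraparound ambiguous. After a failure we rebuild the table as a standard ordered table.

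We will see that failure has probability $O(n^{-5})$, so it adds only $O(1)$ to each expected time. In the analysis, we ignore the last kind of failure by working in the periodic array. We stop the process at any other failure, and set all costs to zero if the setup fails.

\subsection{Analysis}

We fix $\tau$ throughout, except when charging for the setup. We begin by showing that the routers exist, and that their exits point to random places.

\begin{lemma}\label{lem:setup}
The setup takes $O(n)$ time and succeeds with probability $1-n^{-\omega(1)}$. Given the layout, the choice of exits, and all other hashes, the first hashes of the exits are independent. The first hash of an exit for $u$ is uniform in $W_u$.
\end{lemma}
\begin{proof}
When processing a node $v$ of depth $k$, reveal for each child $u$ which elements have their first hash in $W_u$. Say that these elements are \emph{caught}, and reveal their second hashes. An uncaught element has a first hash that is uniform outside the sets examined so far, and a second hash that is uniform. By induction and Chernoff bounds, with probability $1-n^{-\omega(1)}$, each $W_u$ catches between $\tau|W_u|/(4n)$ and $4\tau|W_u|/n$ elements, and fewer than $\tau/2$ are caught in total.

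By \eqref{eq:sizes}, each child then supplies at least $\alpha nL_k^{-1.65}/16$ uniform second hashes. So an eligible candidate is good with probability $\Omega(\alpha^2L_k^{-1.3})$.

The earlier blocks consist of one long interval of hubs, and of router blocks that are at least as long as a candidate. They therefore meet candidates of total length at most $n/100$. Thus, in at least $90\%$ of the cells, at least half of the candidates are eligible. By negative association, such a cell lacks a router with probability at most $\exp(-\Omega(\alpha^2L_k^{0.2}/K))\le1/10$. There are $n^{\Omega(1)}$ cells, so negative association and a Chernoff bound show that $v$ fails with probability $n^{-\omega(1)}$.

The construction uses a first hash only to determine which of the disjoint sets $W_u$ contains it. Changing an exit's first hash within its set changes neither the layout nor the exits. This gives the claim about their distribution.

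For the running time, note that the elements start out sorted by first hash. Listing the caught elements and bucketing their second hashes takes time $O(n/L_k)$ per node of depth $k$, plus $O(1)$ per caught element. Eligibility can be checked at the two endpoints of a candidate. The final placement is a radix sort followed by a sweep. Since the array is at most $2\alpha$ full, its unused slots provide the scratch space.
\end{proof}

The layout depends on the elements that built it. The next lemma shows that this does not cause their homes to cluster.

\begin{lemma}\label{lem:homes}
Let $I$ be an interval of $\ell$ sites, chosen as a function of the layout. Let $A$ count the non-exit elements of a fixed set $Y$ whose homes lie in $I$. Then, for all $t\ge0$,
\[
\E(1+t)^A\le e^{\mu t},\qquad\text{where }\mu=(1+\alpha/8)\ell|Y|/n.
\]
Moreover, a window of depth $k$ chosen as a function of the layout has at most $L_k^{-1/4}$ guests in expectation.
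\end{lemma}
\begin{proof}
An element that is independent of the layout has a given plain site as its home with probability at most $(1+\alpha/8)/n$. For a given window of depth $k$, the probability is at most
\[
2\cdot\frac{L_k^{1.2}}n\cdot2^{k+2}L_k^{-3/2}\le\frac{L_k^{-1/4}}n,
\]
because the other hash must lie in a window of depth at least $k$.

Now fix the shuffled order. Deleting elements that are not exits leaves the layout unchanged: each chosen candidate remains good, and no other candidate becomes good. So the probability that $r$ given elements are all non-exits with homes in $I$ is at most the probability that their homes lie in $I$ for the layout built without them. This is at most $((1+\alpha/8)\ell/n)^r$. Hence $\E\binom Ar\le\mu^r/r!$, which gives the first claim. The same argument with $r=1$ gives the second.
\end{proof}

We turn to Stage 2. The dart values are independent and uniform, regardless of which fresh elements supply them. Their outcomes depend only on these values, the layout, the exits, and the open slots left by Stage 1. Hence \emph{the entire sequence of darts and outcomes is independent of the hashes of the Stage 2 elements.}

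\begin{lemma}\label{lem:darts}
Given the past, a leaf dart arrives with probability at least $q$. If it arrives, its hub is uniform within the generation. Given any point during an insertion, the number of further darts that the insertion throws is dominated by a constant times a geometric random variable with mean $2/q$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:setup}, a marked exit leads to a uniform position of its set $W_u$. Thus each window visited is uniform among the windows of its node.

Only generations with $2^j>L_k^{8/3}$ unmark exits at depth $k$. A generation $j\le J$ has at most $(\rho+2)n2^{-j}$ darts. So the number of exits ever unmarked at depth $k$ is at most
\[
2(\rho+2)n\min(L_k^{-8/3},2^{-j_0})+O(J^3)\le2(\rho+2)2^{-j_0/20}\,nL_k^{-2.53}+O(J^3).
\]
A node of depth $k$ has at least $nL_k^{-5/2}/4\ge n^{1/16}/4$ routers. For large $j_0$, the ratios of these two quantities sum over $k$ to at most $1/8$. A dart enters the root's routers with probability at least $2q$, so it arrives with probability at least $q$.

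Consider a young dart for generation $j\le J$. Each hub has accepted fewer than $4j$ darts in earlier slices, and fewer than half of the hubs have accepted one in the current slice. So the dart succeeds with probability at least $q/2$. A dart for generation $J+1$ succeeds whenever it arrives. Every step has $O(1)$ darts, one of which is young, and the last claim follows.
\end{proof}

Next we show that almost no slots are left behind. Let $X_j(Z)$ be the number of open slots in a level-$j$ zone $Z$ at the start of phase $j$. The recursion in the proof is that of parking on a tree (see, e.g., \cite{GP19}).

\begin{lemma}\label{lem:leftover}
Condition on the layout. A hub of generation $j\le J$ has a reserved slot left after phase $j$ with probability at most $2^{-20j}$. For $j_0<j\le J+1$, every level-$j$ zone satisfies
\[
\E e^{\alpha X_j(Z)}\le1+2^{-10j}.
\]
\end{lemma}
\begin{proof}
Using Lemma \ref{lem:darts}, randomly ignore some arrivals so that each old dart independently has a counted arrival at each hub with probability exactly $q/H_j$. The counted arrivals, the zone darts, and the first hashes of the Stage 1 elements now form a system of independent balls.

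For a hub $e$ of generation $j$, let $U$ be the number of slices with a counted arrival. At most $Y_e=(4j-U)^+$ of its slots are left. The variable $U$ is binomial, with $\rho j$ trials and success probability at least $1-e^{-q/2}$. For large $\rho$, this gives $\Pr[U<4j]\le2^{-21j}$. The first claim follows, as does $\E e^{\alpha Y_e}\le1+2^{-20j}$.

For a level-$j_0$ zone $Z$, let $\hat X_{j_0}(Z)$ be the maximum, over prefixes $I$ of $Z$ (including the empty one), of
\[
(\text{initial open slots in }I)-(\text{fresh elements with homes in }I).
\]
Then $X_{j_0}(Z)\le\hat X_{j_0}(Z)$. Indeed, if $I$ ends at the last surviving open slot of $Z$, then every element with home in $I$ used an open slot of $I$.

There are at least $(1-3\alpha)n$ Stage 1 elements. By \eqref{eq:open}, for a prefix of $\ell$ sites, the displayed quantity $V$ satisfies
\[
\E e^{\alpha V}\le\exp\Big(\alpha\big((1+\tfrac\alpha8)\ell+1\big)-(1-e^{-\alpha})(1-3\alpha)\big((1-\tfrac\alpha8)\ell-1\big)\Big)\le e^{4\alpha^2\ell+2\alpha}.
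\]
Summing over prefixes gives $\E e^{\alpha\hat X_{j_0}(Z)}=O(w)e^{4\alpha^2w}$.

Let $P_j(Z)$ count the level-$j$ zone darts that land on plain sites of the zone before $Z$. It is binomial with mean at least $w/400$, so $\E e^{-\alpha P_j(Z)}\le r:=e^{-\alpha w/800}$. Define
\[
\hat X_{j+1}(Z)=\sum_{\text{children }Z'}\big(\hat X_j(Z')-P_j(Z')\big)^++\sum_{\text{hubs }e\text{ of generation }j-1\text{ in }Z}Y_e.
\]
By induction, $X_j\le\hat X_j$. The summands are nonincreasing functions of disjoint sets of ball-bin indicators. Also, $P_j(Z')$ is independent of $\hat X_j(Z')$, and for $X,P\ge0$ we have
\[
e^{\alpha(X-P)^+}-1\le e^{-\alpha P}(e^{\alpha X}-1).
\]
Setting $\phi_j=\max_Z\E e^{\alpha\hat X_j(Z)}-1$, negative association gives
\[
1+\phi_{j+1}\le(1+r\phi_j)^2\big(1+2^{-20(j-1)}\big)^{2^{j+1}}.
\]
Since $\alpha/800>4\alpha^2$ and $w\ge j_0^2$, both $r$ and $r\phi_{j_0}$ are $e^{-\Omega(j_0^2)}$. For large $j_0$, induction now gives $r\phi_j\le2^{-10(j+1)}/8$ and $\phi_{j+1}\le2^{-10(j+1)}$ for all $j\ge j_0$.
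\end{proof}

Two consequences will be useful. For all $j\ge j_0$ and fixed $p$, given the layout,
\begin{equation}\label{eq:zones}
\|X_j(Z)\|_p=O(2^{-10j/p}),\qquad\Pr[\text{a given level-$j$ zone is flagged}]=O(2^{-10j}).
\end{equation}
The second bound holds because a flag at level $j>j_0$ requires a child with $X_{j-1}>0$, or an unfilled hub of generation $j-2$.

We can now bound the cost of working near a given position. A \emph{search} is the hunt for an open slot in the setup or Stage 1, or the pass through fresh elements in Stage 2.

\begin{lemma}\label{lem:local}
For any site $s$ chosen as a function of the layout, the final value of $\Delta(s)$ is light. For each position $i$, there is a variable $R(i)$, at most $2\beta(i)$ plus a light variable, with the following property. At all times after the setup, the $R(i)$ slots starting at $i$ contain the query scan from $i$, and also any search from the site of $i$ together with its move. These statements remain true conditioned on the hashes of any one Stage 2 element $x$.
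\end{lemma}
\begin{proof}
Lemmas \ref{lem:homes}--\ref{lem:leftover} are unaffected by conditioning on $x$, provided that $x$ is not counted in Lemma \ref{lem:homes}. Call an interval $I$ of $\ell$ sites \emph{crowded} if either of the following holds.
\begin{enumerate}
\item Among the first $(1-\alpha)n$ elements, the non-exits with homes in $I$ are at least as numerous as the initial open slots of $I$.
\item The Stage 2 insertions with homes in $I$ throw at least as many darts as there were fresh elements in $I$.
\end{enumerate}
The first event has probability $O(e^{-\Omega(\ell)})$, by \eqref{eq:open} and Lemma \ref{lem:homes}, since $\mu\le(1-7\alpha/8)\ell$.

For the second event, $I$ starts with more than $\ell/2$ fresh elements, except with probability $O(e^{-\Omega(\ell)})$. Let $g_t$ be the number of darts thrown by the $t$-th Stage 2 insertion. Each $g_t$ is light by Lemma \ref{lem:darts}. In particular, $x$ throws more than $\ell/4$ darts with probability $O(\ell^{-p})$ for every fixed $p$.

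Condition on the layout and on all the $g_t$. The other homes are independent, and each lies in $I$ with probability at most $2\ell/n$. Since $\sum g_t\le0.03n$, these insertions contribute at most $0.06\ell$ darts in expectation. By the inequalities of Rosenthal and Jensen, the $p$-th central moment of their contribution is $O(\ell^{p/2}\cdot\frac1n\sum g_t^p)$. Averaging over the $g_t$, the contribution exceeds $\ell/4$ with probability $O(\ell^{-p/2})$.

Thus $I$ is crowded with probability $O(\ell^{-p})$ for every fixed $p$. Let $\Lambda(s)$ be the largest number of sites in a crowded interval containing $s$, or $0$ if there is none. A union bound shows that $\Lambda(s)$ is light.

Consider a maximal interval of sites in which no open slot survives Stage 1. No search for an open slot enters it from the left, so it is crowded. The same holds for a maximal interval in which no element stays fresh until the end. We draw two conclusions.
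\begin{itemize}
\item Any search that passes beyond $s$ starts within $\Lambda(s)$ sites of $s$.
\item The $\Lambda(s)+1$ sites starting at $s$ include an open slot that survives Stage 1, and an element that stays fresh until the end.
\end{itemize}

By the first conclusion, Lemma \ref{lem:homes}, and \eqref{eq:light}, the moves that follow searches contribute a light amount to $\Delta(s)$. A level-$j$ zone dart contributes only if it uses an open slot in the zone of $s$ or in the next zone. So zone darts contribute at most a sum, over $j$, of two variables $X_j(\cdot)$. This is light by \eqref{eq:zones}. Exchanges contribute nothing, so $\Delta(s)$ is light.

Finally, let $s$ be the site of $i$, let $s^+$ be the next site, and let $\ell=\Lambda(s^+)+1$. Let $s'$ be the $\ell$-th site after $s$, and set $R(i)=s'+c(s')-i+1$, using the final carry. By the second conclusion, all of the scans and searches in question end at an item with label at most $s'$.

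Any window between $i$ and $s'$ is either in the block of $i$, or is preceded by $K$ times its length in plain sites that also lie between them. Hence $s'-i\le\beta(i)+2\ell$. Similarly, $c_0(s')\le\beta(i)+\ell$. Finally, $\Delta(s')$ is at most the sum of the drifts at the $\ell$ sites after $s$, which is light by \eqref{eq:light}.
\end{proof}

By \eqref{eq:beta}, we have
\begin{equation}\label{eq:R}
\sum_i\E R(i)=O(n).
\end{equation}
We can also dispose of failures. Lemma \ref{lem:setup} covers the setup, and a Chernoff bound covers the number of fresh elements. Lemma \ref{lem:leftover} covers the slots surviving phase $J$, since $2^J=\Omega(n/\log n)$. The final phase needs $O(J)$ successes in $J^3$ darts, which Lemma \ref{lem:darts} covers. Lastly, blocks have length $O(\sqrt n)$ and drifts are light, so no item is likely to get $n/2$ slots from its hash or label. Each failure has probability $O(n^{-5})$.

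Before the setup, all operations take $O(1)$ expected time by the standard analysis of linear probing. The next two lemmas handle the remaining operations.

\begin{lemma}\label{lem:query}
Every query takes expected time $O(1)$.
\end{lemma}
\begin{proof}
An absent element has hashes that are independent of the current table, so \eqref{eq:R} applies. For a Stage 2 element, condition on its hashes and apply Lemma \ref{lem:local}. These hashes are independent of the layout, so the $\beta$ terms have expectation $O(1)$.

For the other elements, it suffices to bound the expected displacement. The total displacement equals the sum, over positions $i$, of the number of elements with hash at most $i$ that sit to the right of $i$. This is at most $\sum_iR(i)$.

The $\tau$ setup elements play symmetric roles, because of the shuffle and the random ties. The Stage 1 elements also play symmetric roles from the end of Stage 1 onward. Indeed, as always in linear probing \cite{Pet57}, the set of open slots that they use does not depend on their order, and so neither does the distribution of the sorted table. Both groups have $\Omega(n)$ members, so each member has expected displacement $O(1)$. During Stage 1, displacements only increase, so the bound holds then as well.
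\end{proof}

\begin{lemma}\label{lem:insert}
Every insertion takes expected time $O(1)$, plus $O(1)$ for each window that its leaf darts visit. At load factor $1-\epsilon$, the expected number of such visits is $O(\log\log\epsilon^{-1})$.
\end{lemma}
\begin{proof}
A given insertion triggers the setup with probability $O(1/n)$, which costs $O(1)$ in expectation. The search and move for the new element cost $O(1)$ in expectation. In Stage 1 this follows from \eqref{eq:R}, because the new hashes are independent of the table. In Stage 2 it follows from the conditional form of Lemma \ref{lem:local}. What remains is the cost of the darts and flags. Note that no item moves until the insertion's last dart.

\emph{Leaf darts.} Let $\Gamma$ be the sum, over all tree nodes $v$, of the average of $\xi(e)$ over the windows $e$ of $v$, evaluated when the insertion starts. Lemmas \ref{lem:homes} and \ref{lem:local}, with \eqref{eq:sizes}, give $\E\xi(e)=O(L_k^{-1/4})$ at depth $k$. Hence
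\[
\E\Gamma=\sum_kO(2^kL_k^{-1/4})=O(1).
\]
Given the past, a leaf dart pays $O(\Gamma)$ in expectation for its $\xi$ terms, because the windows that it visits are uniform. Given the starting state, the expected number of darts is $O(1)$. So the $\xi$ terms cost $O(1)$ in expectation.

\emph{Zone darts and flags.} Give an unflagged level-$j$ zone cost $0$. Give a flagged zone a cost equal to its length in positions, plus the length of the preceding zone, plus the carry at its last site. Let $\Gamma_j$ be the average cost over the $m_j=\Theta(n2^{-j})$ zones. By \eqref{eq:beta}, the lengths and the initial carries average to $O(2^j)$. Applying \eqref{eq:zones}, and using Cauchy--Schwarz for the drifts, gives $\E\Gamma_j=O(2^{-5j})$.

A level-$j$ zone dart costs $O(1+\Gamma_j)$ in conditional expectation. The flag computation in phase $j$ costs $O(M_j(1+\Gamma_j))$ and occurs at an independent uniform step, so it also costs $O(1+\Gamma_j)$ per step in expectation. At the insertion's first dart in phase $j$, the level-$j$ flags and the carries are fixed, and the expected number of further darts is $O(1)$. The total expected cost is therefore $O(1+\sum_j\E\Gamma_j)=O(1)$.

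\emph{Visits.} A dart in phase $j$ visits $O(\log j)$ windows. At the start of phase $j$, there are $O(n2^{-j})$ reserved slots, and by \eqref{eq:zones} there are $O(n2^{-j})$ open slots in expectation. If our insertion throws a dart in phase $j$, then that phase began with at least $\epsilon n$ free slots. By Markov's inequality, this has probability $O(2^{-j}/\epsilon)$. The expected number of visits is thus
\[
O(\log\log\epsilon^{-1})+\sum_{j>2+2\log\epsilon^{-1}}O\big(\epsilon^{-1}2^{-j}\log j\big)=O(\log\log\epsilon^{-1}).\qedhere
\]
\end{proof}

Lemmas \ref{lem:query} and \ref{lem:insert} prove Theorem \ref{thm:ordered}.

\subsection{A Matching Lower Bound for Ordered Tables}

In an ordered table, a slot can be reached cheaply from far away only if many nearby elements are displaced. This limits how quickly an eviction chain can close in on the free slots. We count an element as \emph{written} if it is new, changes slot, or changes hash.

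\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\epsilon$ is smaller than a suitable constant. Let $t=\lfloor\frac14\log\log\epsilon^{-1}\rfloor$. Let $a_i$ count the first and second hashes of stored elements that equal $i$, so that $\E\sum a_i^2\le6n$. With probability at least $1/2$, we have $\sum a_i^2\le24n$ and the total displacement is at most $4Qn$. Fix such a table.

For a slot $p$, let $u$ be the $t$-th stored element to the left of $p$, and let $p_u$ be its position. Define $N(p)=[h(u),p]$. If an insertion writes at most $t$ elements, then one of the $t$ elements preceding $p$ is not written. Since the new table is ordered, any element placed in $p$ must use a hash in $N(p)$.

Let $S$ be a set of $sn\ge\epsilon n$ slots, and let $N(S)=\bigcup_{p\in S}N(p)$. The intervals $[p_u,p]$ cover at most $(t+1)sn+\epsilon n$ positions. Now let $d=\lceil s^{-1/2}\rceil$. Apart from its first $d$ slots, an interval $[h(u),p_u]$ contains only free slots and elements with displacement at least $d$. These intervals therefore cover at most $dsn+\epsilon n+4Qn/d$ positions. Altogether,
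\[
|N(S)|\le T\sqrt s\,n,\qquad\text{where }T=t+5+4Q.
\]

Let $S_0$ be the set of free slots. Let $S_{m+1}$ consist of $S_0$ and the slots whose elements have either hash in $N(S_m)$. These sets are nested. Write $|S_m|=s_mn$. By Cauchy--Schwarz,
\[
s_{m+1}\le\epsilon+\sqrt{24T}\,s_m^{1/4}\le6\sqrt T\,s_m^{1/4}.
\]
By induction, $s_m\le(6\sqrt T)^{4/3}\epsilon^{4^{-m}}$.

Suppose that inserting $x$ writes at most $t$ elements. Follow $x$ to its slot, then follow the previous occupant of that slot to its new slot, and so on. Within $t$ slots, this chain ends in $S_0$. Reading it backward shows that $x$ has a hash in $N(S_{t-1})$. The hashes of $x$ are independent of the table, so this has probability at most
\[
2T\sqrt{s_{t-1}}=O(T^{4/3})\,\epsilon^{4^{-t}}\le O(T^{4/3})\,2^{-\sqrt{\log\epsilon^{-1}}}\le1/2.
\]
Thus, with probability at least $1/4$ overall, the insertion writes more than $t$ elements.
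\end{proof}

\section{An Almost-Ordered Algorithm With $O(1)$ Insertions}

By Lemma \ref{lem:insert}, the only nonconstant cost in Section \ref{sec:ordered} is the walk from the root to a leaf. We now skip directly to the last router, at the price of putting one element out of order.

\subsection{The Algorithm}

We keep everything from Section \ref{sec:ordered} except the leaf darts and the stopping rule for queries. We add a \defn{continue bit} to each position, initially $0$. For each cell of each node, we also record which candidate, if any, became its router. This takes $O(n)$ bits in total.

Consider a dart $i=h_2(z)$ for a leaf $u$ with parent $v$. Find the cell of $v$ containing $i$, and go to the router in the next cell. The dart misses if there is no such router, if that router has been visited before, or if the continue bit of $i$ is set. Otherwise, unmark both exits of the router, and follow the exit for $u$ to a hub. The hub accepts according to the same rule as before.

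If it accepts, then the exit takes a reserved slot of the hub, and $z$ replaces the exit by an exchange. We mark $z$ as a \defn{stray} and set the continue bit of $i$. The stray is given the label of the router, and is kept first among the items with that label. The other exit stays at the router forever, so later moves can read the stray's label from the next item.

A query scan from $i$ ignores strays when applying the usual stopping rule. If the continue bit of $i$ is set, the scan also does not stop until it has seen the unique stray with second hash $i$. A stray sits to the right of its hash, and the other elements remain ordered, so queries are correct.

\subsection{Analysis}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
We first check Lemma \ref{lem:darts}. At least half of the cells of $v$ have routers, and the cells cover all but $o(n)$ positions. The count in that lemma shows that at most $1/8$ of these routers are ever visited. There are at most $n/100$ leaf darts in total, and hence at most that many continue bits are set. So a dart arrives with probability at least $7/16-1/100-o(1)\ge q$.

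The exit's first hash is still uniform in $W_u$. Each router of $v$ is visited with probability at most the reciprocal of the number of routers of $v$. The outcomes of the darts are still independent of the Stage 2 hashes, and placing a stray changes no carry. Therefore Lemmas \ref{lem:darts}--\ref{lem:local} continue to hold, with $R(i)$ bounding the scan under the usual stopping rule, and so does the first claim of Lemma \ref{lem:insert}. A leaf dart now visits at most two windows, so insertions take $O(1)$ expected time.

Let $D$ be the total displacement of the strays. Generation $j$ creates at most $4jH_j=O(n2^{-j})$ of them. Each has a label within two cells of its hash, and these cells have length at most $L_{k(j)-1}^{5/2}<2^{15j/16}$. Each stray sits at most $c(e)$ slots beyond its router $e$, and a router has at most one stray. By \eqref{eq:R},
\[
\E D\le\sum_jO(n2^{-j/16})+\sum_i\E R(i)=O(n).
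\]

The continue bits add at most $D$ to the combined length of the $n$ possible scans. So negative queries take $O(1)$ expected time. A Stage 2 element is never a stray, and is found within the same bound as before. Finally, the expected total displacement is still $O(n)$, so the symmetry argument of Lemma \ref{lem:query} gives $O(1)$ expected query time for every other element.
\end{proof}

\end{document}
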